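\documentclass[12pt]{amsart}

\usepackage{amsmath,amsthm,amssymb}
\usepackage[all]{xy}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{conj}[thm]{Conjecture}
\theoremstyle{remark}
\newtheorem{rmk}[thm]{Remark}
\newtheorem{reduction}[thm]{Reduction}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\bbP}{\mathbb P}
\newcommand{\Gm}{\mathbb G_{\mathrm m}}
\newcommand{\kb}{\overline{k}}
\newcommand{\ed}{\operatorname{ed}}
\newcommand{\rank}{\operatorname{rank}}
\newcommand{\pr}{\operatorname{pr}}
\newcommand{\Gal}{\operatorname{Gal}}
\newcommand{\Nm}{\operatorname{Nm}}

\title[Essential dimension]{A short proof of the Reichstein--Scavia formula for essential $p$-dimension}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $G$ be an extension of a diagonalizable finite $p$-group by a torus, over a $p$-closed field of characteristic different from $p$. Z.~Reichstein and F.~Scavia proved that $\ed(G;p)+\dim G$ is the least dimension of a $p$-generically free representation of $G$, and they expressed this number in terms of a minimal $p$-faithful representation. We give a short proof of both statements. It consists of a congruence for Hilbert polynomials and one passage to leading terms. It uses no resolution of rational maps, no approximation of $G$ by finite subgroups and no Brauer groups. The theorem of N.~Karpenko and A.~Merkurjev on finite $p$-groups is not assumed; the same argument reproves their formula for the essential $p$-dimension.
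\end{abstract}

\maketitle

\section{Introduction}

Fix a prime $p$ and a field $k$ with $\operatorname{char}(k)\neq p$. We assume throughout that $k$ is $p$-closed, meaning that its finite extensions all have $p$-power degree. In particular, $k$ is perfect. We write $\kb$ for an algebraic closure. The groups studied here are the extensions
\begin{equation}\label{e.extension}
\xymatrix{1\ar[r]&T\ar[r]&G\ar[r]^{\pi}&F\ar[r]&1}
\end{equation}
of a finite $p$-group $F$ by a torus $T$ over $k$. The torus may be non-split, and $F$ may be non-constant. Call a $k$-representation of $G$ \emph{$p$-faithful} when its kernel is finite of order prime to $p$, and \emph{$p$-generically free} when the stabilizer of a general $\kb$-point has this property. Let $\eta(G)$ and $\rho(G)$ be the least dimensions of representations of the first and of the second kind. By a theorem of R.~L\"otscher, M.~MacDonald, A.~Meyer and Z.~Reichstein \cite[Theorem 1.1]{lmmr2}, these two numbers bound the essential $p$-dimension of $G$:
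\begin{equation}\label{e.bounds}
\eta(G)-\dim G\leqslant \ed(G;p)\leqslant\rho(G)-\dim G.
\end{equation}
The upper bound is the easy half. The lower bound rests on the work of N.~Karpenko and A.~Merkurjev \cite{km}. The bounds agree for finite $p$-groups and for tori \cite{km,lmmr1}, but they differ already for $G=\mathrm O_2$ and $p=2$. The authors of \cite{lmmr2} proposed the following; see \cite[Section 7.9]{icm}.

\begin{conj}\label{conj}
For every extension \eqref{e.extension}, the second inequality in \eqref{e.bounds} is an equality.
\end{conj}

As reported in \cite{rs}, M.~Huruguen settled the case $G=\Gm^n\rtimes\Z/p\Z$. Reichstein and F.~Scavia then proved the conjecture for all diagonalizable $F$, together with a formula for $\rho(G)$. Our aim is to give a simpler proof of their result \cite[Theorem 1.2]{rs}.

\begin{thm}[Reichstein--Scavia]\label{thm.main}
Suppose that the group $F$ in \eqref{e.extension} is diagonalizable. Then the following hold.

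\smallskip
(a) $\ed(G;p)=\rho(G)-\dim G$.

\smallskip
(b) Let $V$ be a $p$-faithful representation of dimension $\eta(G)$, and let $S\subset G_{\kb}$ be a stabilizer in general position for $V_{\kb}$. Then $\rho(G)=\eta(G)+\rank_p(S)$.
\end{thm}

In part (b), $S$ is a subgroup conjugate to the stabilizer of every point in some dense open subset of $V_{\kb}$, and $\rank_p(S)=\max\{r:\mu_p^r\text{ embeds in }S\}$.

As in \cite{rs}, we add $r=\rank_p(S)$ characters to $V$ to obtain a $p$-generically free representation $W$, and the task is to show that $W$ cannot be compressed. In \cite{rs} a compression is followed down a chain of $r$ divisors from $W$ to $V$. At each step the target is modified by a resolution theorem derived from work of Artin and Zariski, and stabilizers are controlled by a form of Luna's slice theorem. At the bottom of the chain, $G$ is approximated by finite $p$-subgroups, with the help of Galois cohomology and an index formula for Brauer classes, so that the Karpenko--Merkurjev theorem can be applied.

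We need none of these steps. Let $W_1,\dots,W_m$ be the irreducible summands of $W$, and put $P=\prod\bbP(W_i)$. We prove two facts. First, the multidegree of a $G$-invariant multihomogeneous rational function on $W$ is divisible by $p$ (Section~\ref{sect.rep}). Second, the two degrees of a $G$-invariant correspondence from $P$ to itself are congruent modulo $p$ (Section~\ref{sect.degrees}). After some preparation in Sections~\ref{sect.covers} and~\ref{sect.ed}, we combine them in Section~\ref{sect.proof}. By the second fact, the leading terms of a compression of $W$ dominate $P$. By the first, the $m$ multidegrees of these leading terms are linearly independent. Hence the compression is dominant.

Apart from textbook material, we rely only on the upper bound in \eqref{e.bounds} and on three preliminary propositions of \cite{lmmr2}, stated below where they are used. Two of them concern representations of $G$, and the third concerns isogenies of degree prime to $p$. No lower bound on essential dimension is quoted.

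Several of the ideas have earlier sources. Leading terms of covariants and their matrix of multidegrees were studied for finite groups by H.~Kraft, L\"otscher and G.~Schwarz \cite{kls}. M.~Florence \cite{florence} and L\"otscher \cite{lotscher} combined homogenization with the incompressibility of Severi--Brauer varieties and of their products. Our second fact is an equivariant version of the incompressibility theorem \cite[Theorem 2.1]{km}. We prove it directly, by adapting to Hilbert polynomials Karpenko's idea of reading off the divisibility of degrees from $K$-theory \cite{karpenko}.

\section{Minimal representations and their stabilizers}\label{sect.rep}

From now on $G$ is as in Theorem~\ref{thm.main}. Since $G$ is linearly reductive, its representations are completely reducible. Let $C\simeq\mu_p^c$ be the largest split subgroup of the $p$-torsion of the center of $G$. We write its character group $X(C)\simeq(\Z/p\Z)^c$ additively. By \cite[Propositions 4.2 and 4.3]{lmmr2},

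\smallskip
(R1) each irreducible $k$-representation of $G$ has $p$-power dimension, and

\smallskip
(R2) a representation of $G$ is $p$-faithful exactly when $C$ acts faithfully on it.

\smallskip\noindent
Fix a $p$-faithful representation $V$ of dimension $\eta(G)$, and decompose it into irreducible summands $V_i$. Put $n_i=\dim V_i$. The split central subgroup $C$ acts on $V_i$ by a character $\lambda_i$. By (R2) these characters span $X(C)$, and by the minimality of $V$ none of them is redundant. Thus $V=V_1\oplus\dots\oplus V_c$, and $\lambda_1,\dots,\lambda_c$ is a basis of $X(C)$. The next lemma is the minimal basis argument of \cite{km}.

\begin{lem}\label{lem.exchange}
Let $U$ be a $k$-representation of $G$ on which $C$ acts by the character $a_1\lambda_1+\dots+a_c\lambda_c$. If $p\nmid a_i$, then $n_i$ divides $\dim U$.
\end{lem}

\begin{proof}
We may take $U$ irreducible. By (R2), replacing the summand $V_i$ of $V$ by $U$ gives another $p$-faithful representation. Hence $\dim U\geqslant n_i$. Both numbers are powers of $p$ by (R1).
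\end{proof}

Let $K$ be the kernel of the action of $G$ on $V$. Its order is prime to $p$, so $K\subset T$. Kernels and stabilizers are taken in the scheme-theoretic sense.

\begin{lem}\label{lem.stabilizer}
There is a subgroup $F_0\subset F_{\kb}$ such that $G_v\cap T=K$ and $\pi(G_v)=F_0$ for general $v\in V(\kb)$.
\end{lem}

\begin{proof}
We work over $\kb$. Choose a basis of $V$ consisting of $T$-eigenvectors, and let $D\subset V$ be the open torus where no coordinate vanishes. Then $T$ acts on $D$ by translations, through a homomorphism $T\to D$ with kernel $K$. This gives the first assertion. Let $\theta\colon D\to D/T$ be the quotient map. For $g\in G(\kb)$ and $v\in D\cap g^{-1}D$ we have
\[ \pi(g)\in\pi(G_v)\iff gv\in Tv\iff\theta(gv)=\theta(v).\]
The last condition is closed in $v$, so it either holds identically or fails on a dense open set. Now let $g$ run over representatives of the finitely many cosets of $T$.
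\end{proof}

Write the abelian $p$-group $F_0$ as a product of $r$ non-trivial cyclic groups. If $S$ is as in Theorem~\ref{thm.main}(b), then by Lemma~\ref{lem.stabilizer} the Sylow $p$-subgroups of $S(\kb)$ are isomorphic to $F_0$. Therefore
\begin{equation}\label{e.rank}
r=\rank_p(S).
\end{equation}
Embedding each cyclic factor in $\Gm$, we get an embedding $(\psi_1,\dots,\psi_r)\colon F_0\hookrightarrow\Gm^r$ whose image contains $\mu_p^r$. Because $F$ is diagonalizable, each $\psi_j$ extends to a character of $F$ defined over $k$. Let $W_{c+j}$ be the line on which $G$ acts by this character, let $W_i=V_i$ for $i\leqslant c$, and put
\[ m=c+r,\qquad W=W_1\oplus\dots\oplus W_m=V\oplus k^r.\]
A general point $(v,z)$ of $W$ has stabilizer $G_v\cap T=K$. Thus $W$ is a generically free representation of $G/K$, and
\begin{equation}\label{e.upper}
\rho(G)\leqslant\dim W=\eta(G)+r.
\end{equation}

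The decomposition of $W$ makes $\kb[W]$ a $\Z^m$-graded ring. By a \emph{homogeneous function} we mean a quotient of two non-zero homogeneous elements of this ring. It has a multidegree in $\Z^m$. The homogeneous functions of multidegree $0$ are the non-zero rational functions on
\[ P=\bbP(W_1)\times\dots\times\bbP(W_m)=\bbP(V_1)\times\dots\times\bbP(V_c),\]
where $\bbP$ denotes the space of lines.

\begin{lem}\label{lem.invariants}
If a homogeneous function $q$ is $G(\kb)$-invariant, then its multidegree $(a_1,\dots,a_m)$ lies in $p\Z^m$.
\end{lem}

\begin{proof}
Write $q(v,z)=q_0(v)\,z_1^{a_{c+1}}\cdots z_r^{a_{c+r}}$, and fix a general $v$. The group $G_v$ leaves $q(v,z)$ unchanged, and it acts on $z$ through a subgroup of $\Gm^r$ containing $\mu_p^r$. Hence $p$ divides $a_{c+1},\dots,a_{c+r}$. As $C$ is killed by $p$, it follows that $q\circ g=\prod_{i\leqslant c}\lambda_i(g)^{a_i}\cdot q$ for $g\in C(\kb)$. Since the $\lambda_i$ form a basis of $X(C)$, $p$ also divides $a_1,\dots,a_c$.
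\end{proof}

\section{Degrees of correspondences}\label{sect.degrees}

We write $\Delta g(x)=g(x+1)-g(x)$ for the difference operator.

\begin{lem}\label{lem.polynomial}
Let $n$ be a power of $p$, let $0\leqslant e<n-1$, and let $g$ be an integer-valued polynomial of degree at most $e$. Suppose that $n$ divides $g(x)$ for every integer $x$ prime to $p$. Then $p$ divides the constant $\Delta^eg$.
\end{lem}

\begin{proof}
Put $s=e+1$. Expanding $g$ in the binomial coefficients $\binom{x}{j}$, $j\leqslant e$, we find that
\[ \sum_{x\geqslant0}g(x)t^x=\frac{u(t)}{(1-t)^s},\qquad\text{where $u\in\Z[t]$ and $u(1)=\Delta^eg$.}\]
Let $\zeta\in\mathbb C$ be a primitive $p$th root of unity, and let $R=\Z[\zeta]/(n(1-\zeta))$. By hypothesis, the image of the series in $R[[t]]$ is unchanged by $t\mapsto\zeta t$. Hence
\[ u(t)(1-\zeta t)^s=u(\zeta t)(1-t)^s\quad\text{in $R[t]$.}\]
Suppose that $p\nmid u(1)$. Then $u(t)$ is a unit in $R[t]/((1-t)^s)$, because $p$ and $1-t$ are nilpotent in this ring. So $(1-t)^s$ divides $(1-\zeta t)^s$ in $R[t]$. Comparing degrees and constant terms, we see that these two polynomials are equal. Their linear terms give $s(1-\zeta)=0$ in $R$. Thus $n$ divides $s$ in $\Z[\zeta]$, and so in $\Z$. This is impossible, as $0<s<n$.
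\end{proof}

Recall the following standard facts \cite[Chapter I, \S\S1--2]{kleiman}. If $L_1,\dots,L_s$ are line bundles on a projective variety $Z$ of dimension $N$, then the Euler characteristic $\chi(Z,L_1^{a_1}\otimes\dots\otimes L_s^{a_s})$ is a polynomial in $a\in\Z^s$ of total degree at most $N$. Applying $\Delta_{a_1}^{\alpha_1}\cdots\Delta_{a_s}^{\alpha_s}$ to it, where $|\alpha|:=\sum\alpha_i=N$, gives the intersection number $(L_1^{\alpha_1}\cdots L_s^{\alpha_s})$. Intersection numbers are multilinear. Pulling back along a morphism of $N$-dimensional integral projective varieties multiplies them by the degree of the morphism, which is taken to be $0$ if the morphism is not dominant.

\begin{prop}\label{prop.degrees}
Let $Z\subset P\times P$ be a geometrically integral closed $k$-subvariety of dimension $\dim P$, invariant under the diagonal action of $G$. Then the projections $\pr_1,\pr_2\colon Z\to P$ satisfy $\deg(\pr_1)\equiv\deg(\pr_2)\pmod p$.
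\end{prop}

\begin{proof}
Put $N=\dim P=\sum_{i=1}^c(n_i-1)$. Let $A_i$ and $A_i'$ be the pullbacks to $Z$ of $\mathcal O_{\bbP(V_i)}(1)$ along $\pr_1$ and $\pr_2$, and let $B_i=A_i'\otimes A_i^{-1}$. For $a,b\in\Z^c$ set
\[ h(a,b)=\chi\Bigl(Z,\ \bigotimes_{i=1}^c A_i^{a_i}\otimes B_i^{b_i}\Bigr).\]
These line bundles are $G$-linearized. The group $C$ acts trivially on $Z$ and on $B_i$, and it acts by $-\lambda_i$ on the fibers of $A_i$. So the cohomology groups that enter $h(a,b)$ are $k$-representations of $G$ on which $C$ acts by $-\sum a_i\lambda_i$. By Lemma~\ref{lem.exchange},
\begin{equation}\label{e.divisible}
n_i\mid h(a,b)\quad\text{whenever $p\nmid a_i$.}
\end{equation}

\smallskip
{\bf Claim:} If $|\alpha|+|\beta|=N$ and $\beta\neq0$, then $p$ divides the intersection number $(A^\alpha B^\beta)=\Delta_a^\alpha\Delta_b^\beta h$.

\smallskip
Indeed, $|\alpha|<N$, so $\alpha_i<n_i-1$ for some $i$. Apply to $h$ all the factors of $\Delta_a^\alpha\Delta_b^\beta$ except $\Delta_{a_i}^{\alpha_i}$, and then set all variables other than $a_i$ equal to $0$. The result is an integer-valued polynomial $g(a_i)$ of degree at most $\alpha_i$. By \eqref{e.divisible}, $n_i$ divides $g(x)$ when $p\nmid x$. Lemma~\ref{lem.polynomial} now shows that $p$ divides $\Delta^{\alpha_i}g=(A^\alpha B^\beta)$, as claimed.

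\smallskip
Writing tensor products additively, we conclude that
\[ \deg(\pr_2)=\Bigl(\prod_i(A_i+B_i)^{n_i-1}\Bigr)\equiv\Bigl(\prod_iA_i^{n_i-1}\Bigr)=\deg(\pr_1)\pmod p.\qedhere\]
\end{proof}

\section{Covers and valuations}\label{sect.covers}

Varieties are reduced, but may be reducible. For every $G$-variety $X$ over $k$, the abstract group
\[ \Gamma=G(\kb)\rtimes\Gal(\kb/k)\]
acts on the scheme $X_{\kb}$. Since $k$ is perfect and $G$ is smooth, a $\Gamma$-invariant closed subvariety of $X_{\kb}$ descends to a $G$-invariant subvariety of $X$. A \emph{cover} of $W$ is a dominant, generically finite, $G$-equivariant rational map $\tau\colon X\dashrightarrow W$, where $\Gamma$ permutes the irreducible components of $X_{\kb}$ transitively. Its degree is the dimension of $k(X)$ over $k(W)$.

Order $\Z^m\subset\Q^m$ lexicographically. For $0\neq q\in\kb[W]$, let $\nu(q)$ be the least multidegree of a non-zero homogeneous component of $q$. This defines a $\Gamma$-invariant valuation $\nu\colon\kb(W)^\times\to\Z^m$. If $x_i$ is a non-zero linear form on $W_i$, then $\kb(W)=\kb(P)(x_1,\dots,x_m)$, and $\nu$ is the composite of the $x_1$-adic valuation, the $x_2$-adic valuation of its residue field, and so on. In particular, the subfield $\kb(P)$ maps isomorphically onto the residue field of $\nu$.

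The next lemma is proved by the usual counting argument; compare \cite[Proposition A.4]{ry} and \cite[Lemma 3.1]{rs}.

\begin{lem}\label{lem.cover}
Let $\tau\colon X\dashrightarrow W$ be a cover of degree prime to $p$. Then

\smallskip
(a) $X_{\kb}$ is irreducible, and

\smallskip
(b) $\nu$ extends to a $\Gamma$-invariant valuation $\kb(X)^\times\to\Q^m$ whose residue field has finite degree prime to $p$ over $\kb(P)$.
\end{lem}

\begin{proof}
The group $\Gamma$ has a normal series with factors $T(\kb)$, the $p$-group $F(\kb)$, and the pro-$p$ group $\Gal(\kb/k)$. For each prime $p'\neq p$, every element of each factor is a $p'$th power. So the finite quotients of these factors are $p$-groups, and the same holds for $\Gamma$. Hence every finite $\Gamma$-orbit has $p$-power size.

(a) The components of $X_{\kb}$ form a single orbit. Their number is therefore a power of $p$ which divides $\deg(\tau)$, so it equals $1$.

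(b) We have
\[ \deg(\tau)=\sum_{\nu'}e(\nu')\,[\ell_{\nu'}:\kb(P)],\]
where $\nu'\colon\kb(X)^\times\to\Q^m$ runs over the extensions of $\nu$, with ramification index $e(\nu')$ and residue field $\ell_{\nu'}$. This follows by applying \cite[Chapter I, \S4, Proposition 10]{serre} in turn to the $m$ discrete valuations that make up $\nu$. (Their rings are localizations of polynomial rings over fields, so their integral closures in finite extensions are finite.) The group $\Gamma$ permutes the $\nu'$ and preserves the summands. Each non-trivial orbit thus contributes a multiple of $p$. It follows that some fixed $\nu'$ contributes a summand prime to $p$.
\end{proof}

\section{Essential $p$-dimension}\label{sect.ed}

Put $\overline G=G/K$, and recall that $\overline G$ acts generically freely on $W$. Consider the diagrams of $\overline G$-equivariant rational maps
\begin{equation}\label{e.compression}
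\xymatrix{W&X\ar@{-->}[l]_{\tau}\ar@{-->}[r]&Y}
\end{equation}
in which $\tau$ is a cover of degree prime to $p$, the second map is dominant, and $\overline G$ acts generically freely on $Y$. By definition, $\ed(W;p)$ is the least value of $\dim Y-\dim\overline G$ for such a diagram. The same definition applies to other generically free $\overline G$-varieties in place of $W$, and $\ed(\overline G;p)$ is the largest number obtained in this way. Dividing by a finite normal subgroup of order prime to $p$ does not change essential $p$-dimension \cite[Proposition 3.1]{lmmr2}. Hence $\ed(W;p)\leqslant\ed(\overline G;p)=\ed(G;p)$.

\begin{lem}\label{lem.covariant}
There exist a cover $X\dashrightarrow W$ of degree prime to $p$ and a $G$-equivariant rational map $f=(f_1,\dots,f_m)\colon X\dashrightarrow W_1\oplus\dots\oplus W_m$ such that every $f_i$ is non-zero and
\[ \dim\overline{f(X)}\leqslant\ed(G;p)+\dim G.\]
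\end{lem}

\begin{proof}
Choose a diagram \eqref{e.compression} with $\dim Y\leqslant\ed(G;p)+\dim G$. A dense open subset of $Y$ is the total space of a $\overline G$-torsor \cite[Theorem 4.7]{bf}. By descent, the equivariant rational maps $Y\dashrightarrow W_i$ form a vector space of dimension $\dim W_i$ over $k(Y)^{\overline G}$. Choose a non-zero one for each $i$, and let $f_i$ be its composition with the dominant map $X\dashrightarrow Y$.
\end{proof}

\section{Proof of Theorem~\ref{thm.main}}\label{sect.proof}

\begin{reduction}\label{reduction}
Theorem~\ref{thm.main} holds if the map $f$ of Lemma~\ref{lem.covariant} is dominant.
\end{reduction}

\begin{proof}
In that case Lemma~\ref{lem.covariant}, the upper bound in \eqref{e.bounds}, and \eqref{e.upper} give
\[ \dim W\leqslant\ed(G;p)+\dim G\leqslant\rho(G)\leqslant\dim W=\eta(G)+r.\]
So equality holds throughout. This proves (a) and, by \eqref{e.rank}, also (b).
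\end{proof}

It remains to prove the following.

\begin{prop}\label{prop.main}
Let $\tau\colon X\dashrightarrow W$ be a cover of degree prime to $p$, and let $f=(f_1,\dots,f_m)\colon X\dashrightarrow W$ be a $G$-equivariant rational map with every $f_i$ non-zero. Then $f$ is dominant.
\end{prop}

\begin{proof}
We must show that the $\Gamma$-equivariant homomorphism $f^*\colon\kb[W]\to\kb(X)$ is injective. Extend $\nu$ to $\kb(X)$ as in Lemma~\ref{lem.cover}, denote the extension again by $\nu$, and let $\ell$ be its residue field. The inclusion $\kb(P)\subset\ell$ has degree prime to $p$, and it defines a point $\overline\tau\in P(\ell)$.

Since no $f_i$ is zero, $f$ defines a $\kb(X)$-point of $P$. As $P$ is projective, this point specializes along $\nu$ to a point $\overline f\in P(\ell)$. Both $\overline\tau$ and $\overline f$ are $\Gamma$-equivariant morphisms $\operatorname{Spec}(\ell)\to P_{\kb}$, because $\nu$ is $\Gamma$-invariant. To describe $\overline f$ explicitly, choose linear coordinates on each $W_i$, and let $x_i$ be a coordinate on $W_i$ for which
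\[ \delta_i:=\nu(f^*x_i)\in\Q^m\]
is least. Write $x^a=x_1^{a_1}\cdots x_m^{a_m}$. Then $\overline f$ lies in the chart where no $x_i$ vanishes. For every homogeneous polynomial $q$ of multidegree $a$, the element $f^*q/f^*x^a$ lies in the valuation ring, and its residue is the value of $q/x^a$ at $\overline f$.

\smallskip
{\bf Claim 1:} The point $\overline f$ lies over the generic point of $P_{\kb}$, and the resulting $\Gamma$-equivariant embedding $\iota\colon\kb(P)\hookrightarrow\ell$ has finite degree $d$ prime to $p$.

\smallskip
Let $Z\subset(P\times P)_{\kb}$ be the closure of the image of $(\overline\tau,\overline f)$. It is integral and $\Gamma$-invariant, so it descends to a $G$-invariant $k$-subvariety. The first projection gives a tower $\kb(P)\subset\kb(Z)\subset\ell$ of total degree prime to $p$. Hence $\dim Z=\dim P$, and both $\deg(\pr_1)$ and $[\ell:\kb(Z)]$ are prime to $p$. By Proposition~\ref{prop.degrees}, $\deg(\pr_2)$ is prime to $p$ as well; in particular, $\pr_2$ is dominant. This proves the claim, with $d=[\ell:\kb(Z)]\deg(\pr_2)$.

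\smallskip
By Claim 1, the residue of $f^*q/f^*x^a$ is $\iota(q/x^a)\neq0$ for every non-zero homogeneous polynomial $q$ of multidegree $a$. Taking quotients, we see that $f^*q$ is defined and non-zero for every homogeneous function $q$, and that
\begin{equation}\label{e.value}
\nu(f^*q)=a_1\delta_1+\dots+a_m\delta_m\quad\text{if $q$ has multidegree $a$.}
\end{equation}
Moreover, if $a=0$, then the residue of $f^*q$ is $\iota(q)$.

\smallskip
{\bf Claim 2:} The vectors $\delta_1,\dots,\delta_m$ are linearly independent over $\Q$.

\smallskip
Otherwise $\sum a_i\delta_i=0$ for some $a\in\Z^m\setminus p\Z^m$. Put $q=x^a$. By \eqref{e.value}, $f^*q$ is a unit of the valuation ring; let $u\in\ell^\times$ be its residue. For $\gamma\in\Gamma$, the homogeneous function $\gamma(q)/q$ has multidegree $0$, so
\[ \gamma(u)/u=\iota\bigl(\gamma(q)/q\bigr).\]
The norm map $\Nm\colon\ell^\times\to\kb(P)^\times$ of the embedding $\iota$ commutes with $\Gamma$. Applying it, we obtain
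\[ \gamma(\Nm u)/\Nm u=\bigl(\gamma(q)/q\bigr)^d.\]
Thus $q^d/\Nm u$ is a $\Gamma$-invariant homogeneous function of multidegree $da\notin p\Z^m$. This contradicts Lemma~\ref{lem.invariants} and proves Claim 2.

\smallskip
Now write a non-zero polynomial $q\in\kb[W]$ as the sum of its non-zero homogeneous components $q_a$. By \eqref{e.value} and Claim 2, the elements $f^*q_a$ are non-zero and have pairwise distinct valuations. Their sum $f^*q$ is therefore non-zero. So $f^*$ is injective, which proves the proposition and, by Reduction~\ref{reduction}, Theorem~\ref{thm.main}.
\end{proof}

\begin{rmk}
The hypothesis on $F$ served only to produce the characters $\psi_1,\dots,\psi_r$. The proof therefore applies to any extension \eqref{e.extension} for which $F_0$ embeds in a diagonalizable quotient of $F$ under the quotient map; compare the remark at the end of \cite[Section 8]{rs}. In particular, $F$ may be arbitrary when $F_0=1$. Taking $T=1$, we recover the equality $\ed(F;p)=\eta(F)$, proved in \cite[Theorem 4.1]{km} for constant $p$-groups and in \cite[Theorem 7.1]{lmmr1} for twisted ones. For general $F$ the argument does not settle Conjecture~\ref{conj}.
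\end{rmk}

\end{document}
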